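\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{parag}[theorem]{}
\newtheorem{example}[theorem]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Integ}{\mathbb{Z}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\pgoth}{\mathfrak{p}}
\newcommand{\qgoth}{\mathfrak{q}}

\begin{document}

\title[The cylindricity criterion for graded domains]{A short proof of the cylindricity criterion\\ for graded integral domains}
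\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a $\Integ$-graded affine domain over a field of characteristic zero.
A theorem of Chitayat and Daigle uses cylindrical elements to decide whether $B$, or one of its Veronese subrings,
has a nonzero locally nilpotent derivation.
We give a short proof of this theorem by localization, without cyclic quotients and without extending derivations along finite ring extensions.
The proof also shows that the normality hypothesis of the theorem can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bk$ be a field of characteristic zero and $B$ an affine $\bk$-domain.
One calls a derivation $D$ of $B$ {\it locally nilpotent\/} when every element of $B$ is annihilated by some power of $D$,
and one calls $B$ {\it rigid\/} when zero is its only such derivation.
Classically, $B$ is non-rigid exactly when some localization $B_f$, $f \neq 0$, is a polynomial ring in one variable over a subring.

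Suppose now that $B = \bigoplus_{i \in \Integ} B_i$ is graded.
For a homogeneous $f \neq 0$, let $B_{(f)}$ be the part of degree $0$ of $B_f$.
Following \cite{CD}, we call $f$ {\it cylindrical\/} if $\deg f \neq 0$ and $B_{(f)}$ is a polynomial ring in one variable over a subring.
For an $\Nat$-grading, such an element defines an open cylinder $Z \times \aff^1$ in $\Proj B$.
{\it Do these elements detect the non-rigidity of $B$?}

Kishimoto, Prokhorov and Zaidenberg treated this question for affine cones and quasicones in \cite{KPZ11} and \cite{KPZ13};
an earlier result of the same kind, for $\bk[X,Y,Z]$, is in \cite{Dai00}.
Chitayat and Daigle \cite[Theorem 1.2]{CD} then answered it for $\Integ$-gradings.
Their answer involves the Veronese subrings $B^{(d)} = \bigoplus_{i \in d\Integ} B_i$
and the integer $e(B) = \gcd\{\, i \mid B_i \neq 0 \,\}$.
The ring $B$ is {\it saturated in codimension $1$} when all its homogeneous primes $\pgoth$ of height $1$ satisfy $e(B/\pgoth) = e(B)$.
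Our purpose is to give a short proof of their theorem, in the following stronger form.

\begin{theorem} \label{main}
Let $\bk$ be a field of characteristic zero and $B = \bigoplus_{i \in \Integ} B_i$ a $\Integ$-graded affine $\bk$-domain.
Suppose that at least one of the following holds:
\begin{itemize}
\item[(i)] $\trdeg(B : B_0) \ge 2$;
\item[(ii)] $B$ has nonzero homogeneous elements both of positive and of negative degree.
\end{itemize}
\begin{enumerate}
\item These two conditions are equivalent:
\begin{enumerate}
\item[(a)] $B^{(d)}$ is non-rigid for some $d \ge 1$;
\item[(b)] some element of $B$ is cylindrical.
\end{enumerate}
\item When $B$ is saturated in codimension $1$, they are also equivalent to each of:
\begin{enumerate}
\item[(c)] $B$ is non-rigid;
\item[(d)] $B^{(d)}$ is non-rigid for every $d \ge 1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In \cite{CD}, part (2) has the additional hypothesis that $B$ is normal.
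Condition (d) was added, again for normal rings, by Daigle \cite{Dai23}.
To our knowledge, part (2) is new for non-normal rings in this generality.
The Theorem is deduced in paragraph \ref{proofmain} from Propositions \ref{toLND} and \ref{toCyl}, one for each direction.

Section \ref{secVeronese} goes from cylinders to derivations.
In \cite{CD}, one reaches (c) by proving that derivations of $B^{(d)}$ extend to $B$, a result generalized in \cite{Dai23}.
The proof in \cite{CD} lifts derivations through \'etale extensions, glues the lifts by normality,
and obtains local nilpotence from a theorem of Vasconcelos.
We replace all of this by one observation: over the generic point of the base of the cylinder, the degree-$0$ ring is a principal ideal domain,
so each graded piece has a single generator, and saturation forces the generator of a nonzero piece to be a unit.
This yields (a), (c) and (d) at once.
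The idea of trivializing the cone over the cylinder comes from \cite[Theorem 3.1.9]{KPZ11},
where it is applied to a line bundle on $Z \times \aff^1$ with $Z$ smooth and $\Pic(Z) = 0$.
What we add is that, on the generic fiber, saturation alone gives the trivialization.
Example \ref{example} shows that the extension theorem itself fails without normality.

Section \ref{secCyl} goes from derivations to cylinders.
Both \cite[Proposition 2.7]{KPZ13} and \cite[Proposition 4.3]{CD} pass to a quotient $B/(h-1)$, graded by a finite cyclic group,
and must then identify the kernel of the induced derivation (see \cite[Remark 4.4]{CD} on the difficulty of this step).
We stay inside $\Frac B$, where this problem does not arise.
The ingredients are those of \cite[1.2, 1.6]{KPZ13}, and our coordinate on the cylinder corresponds
to the monomial that appears in the proof of \cite[Proposition 2.7]{KPZ13}.

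The only results that we quote are Krull's principal ideal theorem and the textbook facts in \ref{graded} and \ref{lnd}.

\subsection*{Conventions}
Rings are commutative with $1$, and $\bk$ is always a field of characteristic zero.
An affine $\bk$-domain is an integral domain of finite type over $\bk$.
The formula $C = R[t] = R^{[1]}$ says that $C$ is the polynomial ring in the variable $t$ over its subring $R$.
Elements of $B^{(d)}$ keep the degrees that they have in $B$.
The rigidity of a graded ring refers to all its derivations, homogeneous or not.
We put $\Nat = \{0,1,2,\dots\}$.

\section{Preliminaries}

Everything in this section is standard; we include the short arguments for completeness.

\begin{parag} \label{graded}
Let $B$ be a $\Integ$-graded domain and $d \ge 1$.
\begin{enumerate}
\item[(a)] The degrees of the nonzero homogeneous elements form a monoid that generates the group $e(B)\Integ$.
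So every multiple of $e(B)$ equals $\deg a - \deg b$ for some nonzero homogeneous $a,b \in B$.

\item[(b)] If $u \in B_d$ is a unit of $B$, then $B^{(d)} = \bigoplus_{i \in \Integ} B_0 u^i$.

\item[(c)] The homogeneous elements of a prime ideal generate a prime ideal.
So a prime of height $1$ that contains a nonzero homogeneous element is homogeneous.

\item[(d)] If $B$ is an affine $\bk$-domain, then $\bk \subseteq B_0$ and $B^{(d)}$ is an affine $\bk$-domain.
Indeed, units of $B$ are homogeneous; for $\lambda \in \bk \setminus \{0,-1\}$ this applies to $\lambda$ and $1+\lambda$, so $\lambda \in B_0$.
If $x_1, \dots, x_n$ are homogeneous generators of $B$, then $B^{(d)}$ is generated by those monomials in the $x_i$
that lie in $B^{(d)}$ and have all exponents at most $d$.
\end{enumerate}
\end{parag}

\begin{parag} \label{lnd}
Let $D$ be a locally nilpotent derivation of a domain $C \supseteq \Rat$. Then $D$ annihilates the units of $C$.
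If $D(v) = 1$ for some $v \in C$, then $C = (\ker D)[v] = (\ker D)^{[1]}$ (the Slice Theorem).
See \cite[Chapter 1]{Fre} for both facts.
\end{parag}

\begin{lemma} \label{denominators}
Let $B$ be an affine $\bk$-domain and $S \subseteq B \setminus \{0\}$ a multiplicative set.
If $S^{-1}B = R[t] = R^{[1]}$ for some subring $R$, then $B$ is non-rigid.
\end{lemma}

\begin{proof}
The units of $R[t]$ lie in $R$, so $R$ contains $\bk$ and $S$.
Choose $s \in S$ such that $D = s\frac{d}{dt}$ sends a finite set of generators of the $\bk$-algebra $B$ into $B$.
Then $D(B) \subseteq B$, and $D$ is locally nilpotent because $s \in R$.
Since $D$ is nonzero on $S^{-1}B$, it is nonzero on $B$.
\end{proof}

\begin{lemma} \label{slice}
Let $B$ be a non-rigid $\Integ$-graded affine $\bk$-domain.
There are a graded subring $A$ of $B$ and nonzero homogeneous elements $h \in A$ and $s \in B$ such that $B_h = A_h[s] = (A_h)^{[1]}$.
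\end{lemma}

\begin{proof}
Let $\Delta \neq 0$ be a locally nilpotent derivation of $B$.
It is $\bk$-linear by \ref{lnd}, so, $B$ being finitely generated, it is a finite sum of nonzero homogeneous derivations of distinct degrees.
Let $D$ be the summand of highest degree.
For $x \in B_i$, the element $D^n(x)$ is the component of $\Delta^n(x)$ of degree $i + n \deg D$; hence $D$ is locally nilpotent.
Its kernel $A$ is a graded subring.
By applying $D$ repeatedly to a homogeneous element of $B \setminus A$, we find a homogeneous $s$ with $h = D(s) \in A \setminus \{0\}$.
On $B_h$, the derivation $D$ is locally nilpotent, has kernel $A_h$, and sends $s/h$ to $1$. Now apply the Slice Theorem.
\end{proof}

\section{Derivations of Veronese subrings} \label{secVeronese}

\begin{proposition} \label{toLND}
Let $B$ be a $\Integ$-graded affine $\bk$-domain, $f$ a cylindrical element of $B$, and $d \ge 1$.
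Suppose that $e(B/\pgoth)$ divides $d$ for every homogeneous prime $\pgoth$ of $B$ of height at most $1$ such that $f \notin \pgoth$.
Then $B^{(d)}$ is non-rigid.
\end{proposition}

\begin{proof}
Write $B_{(f)} = R[t] = R^{[1]}$, and put $K = \Frac R$ and $C = (R \setminus \{0\})^{-1} B_f$.
Then $C$ is a noetherian $\Integ$-graded domain, and $C_0 = K[t] = K^{[1]}$ is a principal ideal domain.
We first show:
\begin{equation} \label{avoid}
\text{no homogeneous prime $\qgoth$ of $C$ of height at most $1$ contains $C_d$ or $C_{-d}$.}
\end{equation}
As $C$ is a localization of $B$, the homogeneous prime $\pgoth = \qgoth \cap B$ has the same height as $\qgoth$, and $f \notin \pgoth$.
By the hypothesis and \ref{graded}(a), applied to $B/\pgoth$, there are homogeneous $a,b \in B \setminus \pgoth$ with $\deg a - \deg b = d$.
Since $\deg f \neq 0$, we have $n \deg b = m \deg f$ for some $n \ge 1$ and $m \in \Integ$.
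Then $a b^{n-1} f^{-m} \in C_d \setminus \qgoth$.
The same argument with $a$ and $b$ exchanged gives an element of $C_{-d} \setminus \qgoth$, and \eqref{avoid} follows.

Taking $\qgoth = 0$ shows that $C_d$ and $C_{-d}$ are nonzero.
Multiplication by a nonzero element of $C_{-d}$ identifies the $C_0$-module $C_d$ with a nonzero ideal of $K[t]$.
Hence $C_d = C_0 u$ for some $u \neq 0$.
If $u$ were not a unit of $C$, Krull's principal ideal theorem would give a prime of height $1$ containing $u$.
This prime would be homogeneous by \ref{graded}(c) and would contain $C_d$, contrary to \eqref{avoid}.
So $u$ is a unit, and \ref{graded}(b) gives
$$
C^{(d)} = \bigoplus_{i \in \Integ} K[t]\, u^i = K[u^{\pm1}][t] = \big( K[u^{\pm1}] \big)^{[1]} .
$$

Finally, let $S$ be the set of homogeneous elements of $B^{(d)}$ that are units of $C$.
Every element of $C$ has the form $x/y = xy^{d-1}/y^d$, where $x,y \in B$ and $y$ is a homogeneous unit of $C$.
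So $C = S^{-1}B$, whence $C^{(d)} = S^{-1}B^{(d)}$.
By \ref{graded}(d) and Lemma \ref{denominators}, $B^{(d)}$ is non-rigid.
\end{proof}

The next example is not used in the proof of the Theorem.
It shows that, without normality, saturation in codimension $1$ no longer gives the extension property of \cite[Corollary 1.4]{CD}.

\begin{example} \label{example}
Give the polynomial ring $\bk[x,y]$ its standard grading, and let $B = \bk[x, xy, y^2, y^3]$, the span of all monomials other than $y$.
The only prime of $B$ containing $x$ and $y^2$ has height $2$.
So a homogeneous prime of height $1$ omits $x$, or omits both $y^2$ and $y^3$; thus $B$ is saturated in codimension $1$.
The locally nilpotent derivation $y \frac{\partial}{\partial x}$ of $B^{(2)} = \bk[x^2, xy, y^2]$ has no extension $D$ to $B$,
since $2xD(x) = D(x^2) = 2xy$ would give $D(x) = y \notin B$.
Nevertheless $B$ is non-rigid, as Theorem \ref{main} requires: it is stable under $y^2 \frac{\partial}{\partial x}$.
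\end{example}

\section{Cylindrical elements of a non-rigid ring} \label{secCyl}

\begin{proposition} \label{toCyl}
Let $B$ be a $\Integ$-graded affine $\bk$-domain satisfying {\rm(i)} or {\rm(ii)} of Theorem \ref{main}.
If $B$ is non-rigid, then some element of $B$ is cylindrical.
\end{proposition}

\begin{proof}
Take $A$, $h$ and $s$ as in Lemma \ref{slice}.
If $A \subseteq B_0$, the inclusion $B \subseteq A_h[s]$ shows that $\trdeg(B:B_0) \le 1$ and that all degrees occurring in $B$ lie in $\Nat \cdot \deg s$.
Then both (i) and (ii) fail. So $A \nsubseteq B_0$, and $e = e(A)$ is positive.

By \ref{graded}(a), there are nonzero homogeneous $a,b \in A$ with $\deg a - \deg b = e$.
The elements $a^2bh$ and $ab^2h$ have different degrees; let $f$ be one of them whose degree is not zero, and put $R = A_{(f)}$.
All degrees in $A_f$ are multiples of $e$, and $u = a/b$ is a unit of $A_f$ of degree $e$.
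So $A_f = \bigoplus_{i \in \Integ} R u^i$ by \ref{graded}(b).
Since $h$ divides $f$ in $A$, we have $B_f = A_f[s] = (A_f)^{[1]}$, that is,
$$
B_f = \bigoplus_{i \in \Integ,\ j \in \Nat} R\, u^i s^j .
$$
The summand indexed by $(i,j)$ has degree $ie + j \deg s$.
As $e \neq 0$, the solutions in $\Integ^2$ of $ie + j \deg s = 0$ are the integer multiples of a single pair $(m,n)$ with $n > 0$.
With $t = u^m s^n$, we obtain $B_{(f)} = \bigoplus_{l \in \Nat} R\, t^l = R^{[1]}$. So $f$ is cylindrical.
\end{proof}

\begin{parag} \label{proofmain}
{\bf Proof of Theorem \ref{main}.}
Assume (a), and choose $d \ge 1$ such that $B^{(d)}$ is non-rigid.
This ring is affine by \ref{graded}(d).
Its part of degree $0$ is $B_0$ and it contains the $d$-th power of every homogeneous element of $B$, so it inherits (i) or (ii) from $B$.
By Proposition \ref{toCyl}, it has a cylindrical element $f$.
As $B_{(f)} = (B^{(d)})_{(f)}$, we get (b).

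Assume (b), and let $f$ be cylindrical.
If a homogeneous prime $\pgoth$ does not contain $f$, then $e(B/\pgoth)$ divides $\deg f$.
So Proposition \ref{toLND} applies with $d = |\deg f|$ and gives (a). Part (1) is proved.

Assume (b), and suppose moreover that $B$ is saturated in codimension $1$.
Then $e(B/\pgoth) = e(B) \ge 1$ for all homogeneous primes $\pgoth$ of height at most $1$.
Given $d \ge 1$, Proposition \ref{toLND} therefore applies to $d' = \lcm(d, e(B))$, and $B^{(d)} = B^{(d')}$ is non-rigid.
Thus (b) implies (d). The implications (d) $\Rightarrow$ (c) $\Rightarrow$ (a) hold because $B = B^{(1)}$, and part (2) follows. \hfill\qedsymbol
\end{parag}

\end{document}
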